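# Online Exploration of Orthogonal Polygons with Holes: A Tight Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A robot with unlimited vision has to see every point of an unknown orthogonal polygon with at most $h$ holes. The known bounds on the competitive ratio of this task are $O(h)$ and $\Omega(\sqrt h)$. We present a randomized $O(\sqrt{h+1})$-competitive strategy. This is optimal, since the lower bound also holds for randomized strategies. The holes are uncolored and may have any orthogonal shape and any number of vertices. Randomness is used only to position a grid.

## 1 Introduction

A point robot starts at a point $s$ of an unknown polygon $P$. It must see all of $P$ and return to $s$. The polygon is closed and bounded by disjoint simple curves, and the robot knows an upper bound $h$ on the number of holes. Two points see each other if the segment between them lies in $P$. At a visible boundary point the robot recognizes the directions of the incident edges and their free side, but not the boundary curve to which they belong.

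Let $T$ be a shortest closed tour through $s$ that sees all of $P$. A randomized strategy is $\mathcal C$-competitive if, for every fixed instance, the expected length of its tour is at most $\mathcal C|T|$.

Without holes a constant ratio is possible. This was shown by Deng, Kameda and Papadimitriou [7] for orthogonal polygons and by Hoffmann et al. [10] for general ones. Georges, Hoffmann and Kriegel [8] achieve the ratio $(h+O(1))!$ for general polygons whose holes have distinct colors.

For orthogonal polygons with holes, Deng et al. [7] gave an $O(h)$-competitive strategy. Albers, Kursawe and Schuierer [1] proved that every deterministic or randomized strategy has ratio $\Omega(\sqrt h)$, even if all holes are rectangles. We know of no sublinear upper bound, even for rectangles. Square-root bounds are known when the shape of the obstacles is taken into account. For convex obstacles of aspect ratio $\alpha$ the ratio is $\Theta(\min\{h,\sqrt{h\alpha}\})$ [11]. A terrain of diameter $D$ can be explored with length $O(D\sqrt h)$ plus a multiple of its total perimeter [6]. Neither result helps with long thin holes, which $T$ may see from a distance.

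We close the gap for randomized strategies. Our strategy OPEX (*Orthogonal Polygon EXploration*) is $O(\sqrt{h+1})$-competitive for all orthogonal polygons with at most $h$ holes.

In Section 2 we cut $P$ into cells by a grid with about $m=\sqrt h$ lines per direction. The tour $T$ meets only $O(m)$ cells. The cells visited by the robot divide the plane into faces, and every face with an unseen point is entered by $T$. If such a face has a boundary of $O(m)$ cells, the robot can afford to visit all their neighbors in the face, and so it finds a new cell of $T$.

The difficulty lies in faces with a long boundary. They must be split by paths through unknown territory. Section 3 shows how to advance in a prescribed direction while charging every serious obstruction to a cell of $T$. Section 4 uses this to split faces at constant amortized cost per boundary cell. Section 5 assembles the strategy. The proofs of two geometric lemmas are in the appendix.

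Several ideas have precedents. Our way of tracing a wall is a variant of the greedy strategy in [7]. Monotone paths among obstacles are a basic tool in [5], and subdividing the scene by fences is used in [8]. Doubling [4] and randomly shifted grids [2] are standard. Alternating between advancing a frontier and splitting it resembles the bifurcation technique for implicit trees [3, 9], where an oracle provides the splitting.

## 2 The Cell Graph

Put $m=\lceil\sqrt{h+1}\,\rceil$. The strategy works in *trials*. A trial uses a guess $L$ for $|T|$, the square *box* of side $2L$ centered at $s$, and a randomly shifted grid of spacing $r=L/m$. A *segment* of the grid is a side of one of its squares. The trial is *good* if

- $L\ge |T|$, and $T$ meets the grid lines at most $8m$ times;
- box and grid are in general position with respect to $P$ and $s$, and $T$ avoids the grid points.

Until Section 5.2 we consider a good trial and replace $P$ by its intersection with the box. This polygon is connected, has at most $h$ holes, and is seen by $T$. Statements made for one direction apply to all four.

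### 2.1 Cells and Pockets

Let $\ell$ be a vertical line through no vertex. The components of $P\cap\ell$ are *chords*, and those of $P\setminus\ell$ are *parts*. An edge *faces right* if the interior of $P$ lies on its right. A part to the right of $\ell$ is a *histogram* if it has no such edge.

**Lemma 1.** *Let $Z$ be a part to the right of $\ell$, and let $c$ be one of its chords. If $Z$ is a histogram, each of its points is joined to $c$ by a horizontal segment in $P$. Otherwise such a segment joins $c$ to a right-facing edge, and $Z$ meets $T$.*

*Proof.* The points of $Z$ joined horizontally to $c$ form a relatively closed set. If none of these segments touches a right-facing edge, the set is also open, because only such edges stop a move to the left. It is then all of $Z$, and $Z$ is a histogram. Finally, a point on a right-facing edge is seen from a point of $T$ weakly to its right, and the line of sight misses $\ell$. ∎

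A histogram therefore has a single chord, its *base*. A *pocket* is a histogram that is cut off by a grid line and does not contain $s$.

A *cell* is a component of the intersection of $P$ with a closed grid square. A *portal* is a component of the intersection of $P$ with a grid segment. The *cell graph* $\Gamma$ has a vertex for each cell outside all pockets, and an edge for each portal between two such cells. We draw it in $P$ without crossings, each edge passing once through its portal. Thus every vertex has left, right, upward and downward edges.

The edges whose portals lie on a common chord form a *gate*. When we move to the right, their right endpoints are the *heads* of the gate.

**Lemma 2.** *The graph $\Gamma$ is connected and has a set of $O(m)$ special vertices with the following properties.*

*(a) After deleting the edges that cross a given grid line, every component contains a special vertex.*

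*(b) Every face has a boundary walk of length $O(m)$, and $\sum_v(\deg v-2)^+=O(m^2)$.*

*(c) The heads of a gate form a vertical path. If there are several, each contains a grid point. Some head is joined to a special vertex by a path that moves only right and up, or only right and down.*

The special vertices are the cells of $T$, pushed out of the pockets (Appendix A.1). The robot does not know them.

### 2.2 The Robot's Map

The robot maintains a set $N$ of inspected vertices, initially the cell of $s$. Its *map* is the drawing of all edges incident to $N$, and it is kept connected. An edge with only one endpoint in $N$ is a *stub* and is drawn just beyond its grid line. A *step* of a boundary walk is a crossing of a grid line.

To *resolve* a face of $\Gamma$ means to walk around it and add its vertices to $N$. Inside resolved faces we will draw auxiliary curves, called *links*. They belong to the map but never bound a face that contains a stub.

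**Lemma 3.** *Apart from a total distance of $O(mL)$ per trial, the following bounds hold.*

*(a) The robot can inspect a vertex $v$ by a closed tour of length $t(v)$ that finds all edges of $v$ and visits their portals. Here $\sum_{v\in N}t(v)=O(r|N|+mL)$.*

*(b) Following $n$ consecutive steps of a face boundary of the map costs $O(nr+L)$.*

*(c) As long as some point is unseen, the robot can determine a face of the map that has a stub leading to a special vertex. It can walk from $s$ to the boundary of this face at cost $O(L)$.*

The proof is in Appendix A.2. In particular, passing through $v$ costs $O(t(v))$, and resolving a face costs $O(L)$ plus the new inspections.

## 3 How to Cross a Column

Consider a grid column with left line $\ell$. An *up-run* repeatedly takes the rightmost upward edge. It ends at the first vertex with a right edge, or it gets *stuck* at a vertex with neither a right nor an upward edge. Down-runs are defined in the same way.

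A run gets stuck either at a vertex with a left edge or at a *peak*, a vertex whose edges all point back. Peaks are special by Lemma 2(a).

Suppose a run gets stuck and both of its ends have left edges. Together with the outermost of these edges, the run forms a *barrier*. Its *inside* is the closed region between the barrier and $\ell$. Planarity and the choice of rightmost edges give the following.

**Observation.** No vertex inside a barrier has a right edge. A path that starts inside and moves only in the direction of the run stays inside.

To *probe* a gate, we walk along its heads and then perform three consecutive runs: up from the lowest head, down, and up again. We stop as soon as we find a right edge. The probe is *blocked* if all three runs get stuck.

**Lemma 4.** *To each blocked probe without a peak one can assign a special vertex $u$ and a vertical direction such that, within the column,*

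*(i) a head of the gate reaches $u$ by moving in this direction, and*

*(ii) every vertex that does so is inside the last barrier.*

*Vertex-disjoint probes are assigned different pairs.*

*Proof.* The heads lie inside the first barrier. Each run, when reversed, moves in the direction of the next run. Hence the three barriers are nested.

By the Observation, the path of Lemma 2(c) stays inside the first barrier if it moves up, and inside the second if it moves down. Let $u$ be its end. A path from $u$ in the opposite direction stays inside the next barrier, which gives (ii).

Two disjoint probes with the same pair would each lie strictly inside the last barrier of the other. This is impossible. ∎

An *event* occurs whenever a run gets stuck at a peak or a probe is blocked. We use probes in two ways.

**Free walks.** A free walk starts with a given edge and has a set of target vertices. It probes the gate of the edge. When it finds a right edge, it continues with this edge in the next column. It ends on reaching a target and gives up at the first event.

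By Lemma 4, any family of free walks that are vertex-disjoint except for their targets has $O(m)$ events in total.

**Full crossings.** Some vertices will be *marked*, separately for each of the four directions. A marked vertex is joined to the right line of its column, or to the outside of the box, by a curve in the map that stays in the column.

A full crossing starts with an edge across $\ell$ and probes its gate, with two repairs.

- If an up-run gets stuck at a peak, we resolve the face above the peak. From the highest point of the peak's edges we draw a link straight up until it hits an edge of $\Gamma$. The run continues at the endpoint of that edge in the square of the hit.
- If the probe is blocked, we resolve the face just above the highest left edge of its last vertex. We draw a link along the right side of $\ell$ to the next edge crossing $\ell$, and we probe the gate of that edge.

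The crossing ends when it finds a right edge or a marked vertex, or when a link leaves the box. All vertices of its gates and runs are then marked.

**Lemma 5.** *A full crossing yields a curve in the map from its start edge to the right line or to the outside of the box, and this curve stays in the column. It traverses $O(m)$ edges, plus $O(m)$ per event. All full crossings together have $O(m)$ events, and their gates and runs pass each vertex $O(1)$ times.*

*Proof.* Consider an up-run, including its links. By planarity, an upward path from its start crosses each horizontal grid line weakly to the left of it. So if the run ends at a left edge, no such path reaches a higher left edge.

It follows that both up-runs of a blocked probe end at or above its gate, and that the second ends at or above the first. The next gate is strictly higher. A run is determined by any of its vertices. Hence the up-runs of different probes of one crossing are disjoint. So are the down-runs, since a common vertex would lead to the same third run. Because of the marks, different crossings pass through different vertices.

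Thus every peak causes $O(1)$ events, and this also bounds the blocked probes that contain a peak. The other blocked probes have distinct pairs in Lemma 4. For different crossings this follows from disjointness. Within one crossing it follows from (ii), as later gates lie outside earlier barriers.

Finally, a probe and the boundary of a resolved face have $O(m)$ edges each. ∎

## 4 Splitting a Large Face

We use the parameters $\delta=C_1m$, $\Lambda=C_2\delta$ and $W=2\Lambda$. A face is *large* if it has more than $C_3\Lambda$ steps. The constants $C_1,C_2,C_3$ are chosen sufficiently large, in this order.

A *slot* of a face $F$ is a component of the intersection of $F$ with a grid segment, other than a whole segment. Let $w(F)$ be the number of slots. Then $F$ has between $w(F)$ and $2w(F)$ steps. Our potential is

$$\Phi=\sum_F\,(w(F)-W)^+=\sum_F w(F)-\sum_F\min\{w(F),W\}.$$

It has two simple properties.

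**(P1)** Drawing curves with $a$ grid crossings raises $\Phi$ by at most $2a$. Indeed, $\sum_F w(F)$ grows by at most $2a$, and the last sum cannot decrease.

**(P2)** Suppose a path splits a face, has at most $W$ grid crossings, and crosses only slots, each at most once. Then $\Phi$ does not increase. Indeed, the new weights satisfy $w_1,w_2\le w$ and $w_1+w_2\le w+W$.

### 4.1 Rooms and Sites

Let $F$ be a bounded large face that contains a stub and has $n$ steps. Everything in the map before we split $F$ is called *old*. We regard $F$ as a disc bounded by its boundary walk. By symmetry, at least half of the steps are *horizontal*, that is, they cross vertical lines.

The components of $F$ on vertical grid lines are *doors*. They cut $F$ into *rooms*, which form a tree. Seen from a room, a step is *behind* one of its doors if it is an end of this door or lies beyond it.

Consider a room $Z$ that has left doors.

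- Between two consecutive left doors, $Z$ is bounded by an *inner arc* of $\partial F$.
- The boundary of $Z$ from the top of its first left door, around the right, to the bottom of its last left door is its *rim*. It consists of arcs of $\partial F$ and the right doors.
- These arcs, together with the boundary behind the right doors, form the *outer arc* of $Z$.
- The *filled room* is the region between the left line and the rim, without the rim.

The room separates its inner arcs from its rim. So a filled room contains no old marked vertex. Moreover, distinct rooms that have right doors have disjoint filled rooms.

Now take a curve in the column that starts at a left door of $Z$, possibly at one of its ends, and reaches the rim. Cut it at its first point on the rim, and replace each excursion behind an inner arc by a piece of that arc. We call the result its *route*. Routes lie in the closed disc $F$.

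We cut $\partial F$ into disjoint *windows* of $\Lambda$ steps and look for the following *sites*. Each site has two *wings*, which are sets of horizontal steps of its window.

**Forks.** A fork is a room whose left doors are divided into an upper and a lower group. Behind each group lies a wing of $\delta/2$ steps. The part of the window between the wings contains either the inner arc between the groups (*inner fork*) or the outer arc of the room (*outer fork*).

**Strips.** A strip consists of doors $c_0,\dots,c_k$ on consecutive vertical lines, from left to right, and rooms $Z_1,\dots,Z_k$ between them. The doors of $Z_i$ above $c_{i-1}$, with everything behind them, form its *left bay*. Those above $c_i$ form its *right bay*. The *chain* is the upper arc of $\partial F$ from $c_0$ to $c_k$. We require:

- The chain lies in the window, and the bays contain at least $\delta$ horizontal steps.
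- The wings have $\Lambda/100$ steps each. They lie on opposite sides of the chain in the window, one behind $c_0$ and one behind $c_k$.
- The *size*, defined as the length of the chain plus the number of slots in $Z_1,\dots,Z_k$, is $O(\delta)$.

**Lemma 6.** *Up to reflection, there are $K=\Theta(n/\Lambda)$ windows that all contain inner forks, all contain outer forks, or all contain strips. The hidden constants do not depend on $C_1,C_2,C_3$.*

*Proof.* There are $\Omega(n/\Lambda)$ windows with at least $\Lambda/4$ horizontal steps. Fix one. The *load* of a door of a room is the number of horizontal steps of this window behind it.

Suppose the doors on one side of some room can be divided into an upper and a lower group, each of load at least $\delta$. The window meets the boundary arc of each group in at most two pieces. Taking the richer piece of each group gives a fork.

Otherwise every side with doors has a *main* door such that the doors above it have total load less than $\delta$, and so do the doors below it. Start at a centroid room of the tree, weighted by the horizontal steps of the window, and follow main doors to the left and to the right. The door through which we enter a room has load at least $\delta$, so it is a main door there too.

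We obtain a left-to-right path of $O(m)$ rooms. All but $O(m)$ of the load lies in side groups of load less than $\delta$ each. By symmetry, the bays above the interior rooms carry load at least $\Lambda/10$. The window meets the upper boundary of the path in at most two arcs, and one of these carries load at least $\Lambda/20$. Reserve the two ends of this arc for the wings. Cut its middle into $\Omega(\Lambda/\delta)$ candidate strips whose bays have total load between $\delta$ and $3\delta$.

Suppose a constant fraction of the windows are of this kind. Then there are $\Omega(n/\delta)$ candidates. Their chains are disjoint, and so are their rooms, since the top arc of a room belongs to the chain. Their sizes therefore sum to $O(n)$. So at least half of these windows contain a candidate of size $O(\delta)$. ∎

### 4.2 The Four Tours

The robot handles the $K$ sites in four tours. The first follows $\partial F$, and each later tour retraces the previous one. After every side trip the robot retraces its way back. All vertices passed are added to $N$, with one exception noted below.

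Free walks count as parts of the routes they continue. A site is *lost* if one of its free walks gives up.

**Tour 1, forks.** Perform a full crossing from the edge at the bottom of the upper group. Its curve defines a route, which starts on the inner arc between the groups. If the route contains a link, the site is lost and the later tours ignore this route. Otherwise, if the route ends in a door, its last edge is an *exit*.

**Tour 1, strips.** Perform the following *sweep*, and then its mirror image from $c_k$ to the left. Let $e_0$ be the edge at the top end of $c_0$.

For $i=1,\dots,k$, walk along the heads of the gate of $e_{i-1}$. Then try an up-run from the lowest head and a down-run from the highest. Stop as soon as a vertex lies on the rim of $Z_i$ or has a right edge.

The robot alternates between the two runs with doubling distance budgets [4]. Only the successful run is added to $N$, and the other costs at most a constant factor more. The vertices of the gate and of the successful run are marked. This is legitimate because every arc of the rim leads to a right door.

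The resulting route meets the rim in one of three ways.

1. It passes through $c_i$. Let $e_i$ be the edge used. If $i=k$, this edge is an exit.
2. It meets the rim above $c_i$. If it passes through a door, continue by a free walk whose targets are the old vertices. Then start a new route with the edge $e_i$ at the top end of $c_i$.
3. It meets the rim below $c_i$. The sweep stops. If the route passes through a door, the edge used is an exit.

If both runs get stuck, we count an event and the site is lost. We keep both runs, perform a full crossing from $e_{i-1}$, mark the gate and both runs, and stop. Apart from this, the two runs cause no events.

**Tour 2.** From each exit start a free walk $\gamma$, called a *long walk*. Its targets are the old vertices and the vertices of the routes drawn so far. An edge is *foreign* to $\gamma$ if it is old or lies on a route outside $\gamma$.

A *cap* of $\gamma$ is a bounded component of $H\setminus\gamma$, where $H$ is an open half-plane bounded by a horizontal grid line. The cap is *occupied* if a foreign edge enters it across that line. If, after completing a column, $\gamma$ has an occupied cap, we *suspend* it.

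**Tours 3 and 4.** For each suspended walk $\gamma$ choose a cap $\Omega$ that is inclusion-minimal among those occupied at the end of Tour 2. Say it lies above its line, and let $\Omega^+$ be its part above the first row.

By minimality no foreign edge enters $\Omega^+$. Every foreign edge is connected to the outside of $\Omega$ by foreign edges that avoid $\gamma$. Hence $\Omega^+$ contains no foreign edge at all. The regions $\Omega^+$ of different walks are disjoint: moving horizontally from a common point, we would meet one of the walks inside the region of the other.

On the base of $\Omega$, take a foreign edge that is nearest to $\gamma$. It is joined to $\gamma$ by a horizontal segment in $F$. So it lies on $\partial F$ or on a route, and Tour 3 passes it. There we perform a full crossing in the upward direction.

The resulting curve either meets $\gamma$ or enters $\Omega^+$ by an edge that is not old. In the second case, Tour 4 continues from this edge by an upward free walk with target $\gamma$. Unless it gives up, it reaches $\gamma$.

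Follow the combined curve backward from $\gamma$ until it meets the old map or its own start. This piece is the *closure* of $\gamma$, and we add it to the route. It lies in $F$, within the columns of $\gamma$. Therefore:

> (∗) At a site that is not lost, every route with an exit is continued, behind the door of the exit, to $\partial F$ or to a route of another site.

### 4.3 What Is Drawn and What Is Gained

A grid segment is *fresh* if no old edge crosses it. For a long walk we require that no foreign edge crosses it. The following new edges are called *extra*:

- all edges at cells that contain a grid point;
- at each vertex $v$, up to $(\deg v-2)^+$ edges that were not traversed;
- edges by which sweeps and free walks cross fresh segments.

For any phase of the strategy, let $X$ be the number of its extra edges plus $m$ times the number of its events.

**Lemma 7.** *The values $X$ sum to $O(m^2)$ over a trial. Splitting $F$ creates $O(\delta)$ grid crossings per sweep, including its free walks in the bays, another $O(m)$ per site, and $O(X)$ further ones. The hidden constants do not depend on $C_1,C_2,C_3$.*

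*Proof.* We first count events. Full crossings are covered by Lemma 5.

Free walks pass no old vertices, so walks from different phases are disjoint. Within one phase they form four families of disjoint walks: those in left bays, those in right bays, the long walks, and those of Tour 4. Hence all free walks have $O(m)$ events.

Suppose both runs of a sweep get stuck. Then the filled room contains a special vertex $u$ that is either a peak ending a run or, by Lemma 2(c), inside one of the two barriers. No other room of a strip uses $u$ in this phase and direction, as the filled rooms are disjoint. In a later phase, a filled room that contains $u$ and reaches the right line would contain the marked peak or a vertex of the marked barrier. This is impossible. So there are $O(m)$ events altogether.

The first two kinds of extra edges number $O(m^2)$ by Lemma 2(b). Each of the $O(m^2)$ segments is crossed $O(1)$ times while it is fresh. This proves the first claim.

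Each run and each gate crosses a segment at most once. Up to extra edges, a run draws only its own edges and $O(1)$ stubs. A horizontal segment that a sweep crosses in a filled room is fresh or contains a slot of that room. A free walk in a bay crosses only doors, slots and fresh segments of that bay, and these doors and slots have an end on the chain. Each bay is entered once. So the size of the strip gives the bound $O(\delta)$.

Now consider a long walk $\gamma$. Suppose a foreign edge crosses a horizontal grid line between two consecutive crossings of $\gamma$. These two crossings are joined both along the line and within $\gamma$. The foreign edge enters the resulting Jordan curve, so it occupies a cap. Hence, before the last column of $\gamma$, only the leftmost and the rightmost segment crossed on each horizontal line can fail to be fresh. This gives $O(m)$ edges that are not extra.

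A vertical segment crossed in Tour 4 either lies in $\Omega^+$ and is fresh, or is one of the $O(m)$ vertical segments crossed by $\gamma$. Finally, each site causes $O(1)$ full crossings. ∎

**Lemma 8.** *Splitting $F$ changes $\Phi$ by at most $-Km+O(X)$.*

*Proof.* Call a site *cut* if no face of the final map has steps in both of its wings.

*Sites that are not cut.* For such a site, some face contains a simple curve $\kappa$ from one wing to the other. No route meets $\kappa$, since routes consist of curves of the map and pieces of inner arcs, and they pass through no wing step.

For an inner fork or a strip, $\kappa$ and a piece of the window enclose the starts of the site's routes and no other starts. So its routes meet no route of another site. The same holds for an outer fork. Its route stays in its room and behind the right doors, and these regions are disjoint for different sites because their outer arcs lie in different windows.

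In particular, no two of these sites are lost through the same event. So at most $X/m$ of them are lost. At the others, every route ends on $\partial F$ by (∗).

*Sites that are cut.* Suppose $K'$ sites with wings of $\omega\le W$ steps are cut. Call a face $F'\subseteq F$ of the final map *heavy* if $w(F')\ge\omega$. We claim that

$$\sum_{F'\subseteq F}\min\{w(F'),W\}\ \ge\ K'\omega/4. \tag{1}$$

This is clear if there are $K'/4$ heavy faces. Otherwise list the heavy faces as they occur along $\partial F$. By planarity the list contains no pattern $a\dots b\dots a\dots b$, so it changes its value at most $K'/2$ times. Hence at least $K'/2$ of the cut sites have a window that touches at most one heavy face. Each of them has a whole wing on faces that are not heavy. Since a slot has at most two steps, (1) follows.

Thus, if $A$ grid crossings are drawn,

$$\Delta\Phi\le 2A+W-K'\omega/4. \tag{2}$$

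We choose $C_3$ so large that $W\le Km$.

*Forks.* A route from the inner arc to the outer arc separates the wings. Hence $K'\ge K-X/m$. With $\omega=\delta/2$ and $A=O(Km+X)$, inequality (2) proves the lemma for large $C_1$.

*Strips.* Let $\varepsilon>0$ be a small absolute constant. If $K'\ge\varepsilon K$, apply (2) with $\omega=\Lambda/100$ and $A=O(K\delta+X)$. This proves the lemma for large $C_2$.

Otherwise at least $(1-\varepsilon)K-X/m$ sites are neither cut nor lost. For the analysis we draw their routes first, site by site, together with the stubs created in their bays. Everything drawn for a site is enclosed by its curve $\kappa$. So one *main face* keeps the rest of $F$. Every other face created is bounded by the window and by the site's own curves. Up to terms counted by $X$, its weight is at most $\Lambda+O(\delta)\le W$.

Consider the effect of one site on the main face. Case 3 of a sweep did not occur, since it would separate the wings. So both sweeps covered all rooms. The rightward route through $Z_i$ starts at the top of some $c_j$ with $j<i$, avoids the left bay of $Z_i$, and ends on the outer arc of $Z_i$. It therefore separates this bay from the left wing. Likewise, the right bays are separated from the right wing. Thus the main face loses all bays, which contain at least $\delta/2$ slots.

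Next take a slot in a room $Z_i$ or on a door $c_i$ that is crossed by no extra edge. Each sweep crosses it at most once, by a route with both ends on $\partial F$. The resulting pieces lie in different faces, so the main face keeps at most one of them.

Long walks and closures add $O(m)$ slots, and all other additions are counted by $X$. For large $C_1$, the site therefore lowers the weight of the main face by at least $\delta/4$, up to terms counted by $X$. Since $K\delta\le w(F)-W$, these savings lower $\Phi$ by the same amount.

Now draw everything else. For the sites just treated, the excursions of the runs behind inner arcs decompose into paths as in (P2), so they cost nothing. Their remaining curves cost $O(m)$ per site by (P1). Every other site costs $O(\delta)$. Altogether

$$\Delta\Phi\le-(1-\varepsilon)K\delta/4+O(\varepsilon K\delta)+O(Km)+O(X).$$

This proves the lemma for small $\varepsilon$ and large $C_1$. ∎

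## 5 The Strategy OPEX

### 5.1 The Algorithm

A trial has three stages. Pseudocode is given in Appendix A.4.

**1. Finding the outer face.** Inspect the cell of $s$. If it has an edge, perform successive full crossings in the direction of this edge until a link leaves the box. The face resolved at that moment is the outer face of $\Gamma$. From then on, every face of the map that has a stub is bounded.

**2. Expanding and splitting.** While some point is unseen, walk to a face $F$ given by Lemma 3(c), apply one of the following rules, and return to $s$.

- **(R1)** If $F$ is not large, walk around it and add the missing endpoints of its stubs to $N$.
- **(R2)** If $F$ is large, split it as in Section 4.

**3. Looking out of the box.** Trace the outer boundary once. At cost $O(L)$ this reveals all points of the original polygon outside the box (Appendix A.3).

**Lemma 9.** *A good trial explores the polygon with path length $O(mL)$.*

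*Proof.* Stage 1 consists of $O(m)$ full crossings. By Lemmas 2 and 5 it draws $O(m^2)$ grid crossings, so afterwards $\Phi=O(m^2)$.

Every application of (R1) adds a special vertex to $N$. So (R1) is applied $O(m)$ times, and each time $\Phi$ grows by $O(m+X)$. Since $\Phi\ge0$, Lemmas 7 and 8 show that the numbers $K$ sum to $O(m)$ over all applications of (R2). Hence there are $O(m)$ phases, and $|N|=O(m^2)$ by Lemma 7.

Reaching faces, following their boundaries and chains, and resolving faces cost $O(L)$ per application of (R1), per site and per event. This is $O(mL)$ in total.

The remaining moves are inspections and passages through vertices on gates and runs. Each vertex is passed $O(1)$ times in the whole trial:

- For full crossings this is Lemma 5.
- A sweep passes a vertex only if it was unmarked at the start of the phase. This happens $O(1)$ times in the phase, and the vertex is then marked.
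- Free walks pass a vertex only in the phase in which it enters $N$, and only one walk of each family does so.

Retracing and discarded runs add a constant factor. By Lemma 3(a), these moves cost $O(rm^2+mL)=O(mL)$. ∎

### 5.2 The Competitive Factor

We return to the original polygon. If $s$ does not see all of it, the robot can compute a positive lower bound on $|T|$ (Appendix A.3). The first guess $L$ is this bound times a uniform random number from $[1/2,1]$.

A trial is aborted if it exceeds the bounds on length or on the number of phases from Lemma 9 and its proof, or if an instruction cannot be executed. The robot then retraces its way to $s$. If an unseen point remains after a trial, it doubles $L$ and starts again with an independent shift of the grid.

**Theorem 1.** *OPEX is $O(\sqrt{h+1})$-competitive for orthogonal polygons with at most $h$ holes. Hence the optimal randomized competitive ratio for this class is $\Theta(\sqrt h)$ for $h\geq1$.*

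*Proof.* Every trial costs $O(mL)$. So the trials with $L<|T|$ cost $O(m|T|)$ together.

Let $L\ge|T|$. General position holds almost surely. The expected number of times $T$ meets a grid line is the sum of its horizontal and vertical variation divided by $r$, which is at most $2m$. By Markov's inequality the trial is good with probability at least $3/4$.

The expected cost of the remaining trials is therefore

$$O(m|T|)\sum_{i\ge0}2^i4^{-i}=O(m|T|).$$

The matching lower bound is the theorem of [1] quoted in the introduction. ∎

## 6 Conclusion and future work

We have determined the randomized competitive ratio of exploring orthogonal polygons with $h$ holes up to a constant factor. In particular, arbitrary orthogonal holes are asymptotically no harder than rectangles.

The deterministic ratio remains open between $\Omega(\sqrt h)$ and $O(h)$. Once the grid is fixed, OPEX is deterministic. However, an adversary who knows the grid can make $T$ cross it very often at almost no cost. Overlapping grids might avoid this, but our splitting procedure relies on a single plane cell graph. We have made no attempt to optimize the constants.

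## A Appendix

### A.1 Structure of the Cell Graph (Proof of Lemma 2)

Let $\Gamma_0$ be the graph of all cells and portals. Consider a pocket $Z$ to the right of its base $c$. Map each cell of $Z$ to the cell of the same row that borders $c$ on the left, and fix all other cells.

By Lemma 1, this map collapses the horizontal edges in $Z$ and across $c$. It sends a vertical edge in $Z$ to the vertical edge at the corresponding grid point of $c$.

The map moves no cell into a pocket that did not already contain it. Such a pocket would have to extend to the left from a base in $Z\cup c$. It would then contain the complement of $Z\cup c$, and so it would contain $s$.

Composing these maps for all pockets gives a retraction $\rho:\Gamma_0\to\Gamma$. It either collapses an edge or maps it to an edge that crosses the same grid line in the same direction. In particular, $\Gamma$ is connected. The image of $T$ is a closed walk with at most $8m$ edges. Its vertices are the special ones.

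(a) Let $v\in\Gamma$ and let $\ell$ be a grid line. The part that contains $v$ is not a pocket, so it meets $T$. Apply $\rho$ to a path from $v$ to $T$ within this part.

(b) Suppose $T$ meets $\ell$ exactly $k_\ell$ times. By (a), contracting the components on both sides of $\ell$ leaves a loopless plane graph with at most $k_\ell+1$ vertices. A face boundary in this graph is a cactus, so it has at most $2k_\ell$ edge sides. Summing over $\ell$ bounds the length of every face of $\Gamma$ by $16m$.

Every bounded face of $\Gamma$ contains an endpoint of a portal. Hence it contains a grid point or a whole boundary curve of $P$, and there are $O(m^2+h)=O(m^2)$ faces. Vertices of degree at most one are special by (a). Euler's formula now gives the degree bound.

(c) The cells on the right of the gate's chord $c$ form a vertical path, in which consecutive cells share a grid point. Since $c$ carries an edge of $\Gamma$, these cells lie only in pockets with horizontal bases. Each of them lies in the same pockets as its neighbor across $c$. So $\rho$ maps the path into itself, and the heads form a subpath.

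The part to the right of $c$ is not a pocket. By Lemma 1, a horizontal segment leads from $c$ to $s$ or to a right-facing edge. In the second case, continue along a line of sight to $T$ that moves weakly to the right. The resulting curve is monotone in both coordinates. Apply $\rho$ to its sequence of cells. ∎

### A.2 Inspecting a Cell (Proof of Lemma 3)

**Tracing a wall.** Let $C$ be a cell, with its portals regarded as walls. An imaginary point $f$ moves along a boundary curve of $C$. The robot $z$ starts at $f$. It keeps the axis-parallel rectangle spanned by $z$ and $f$ inside $C$, so it always sees this rectangle. It obeys two rules.

- While $f$ moves along an edge, $z$ moves perpendicularly toward the line of that edge, only as far as needed to keep the rectangle in $C$.
- When $f$ reaches a vertex and $z$ is strictly on the outer side of the next edge, $z$ moves perpendicularly onto the line of that edge.

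Both moves follow a side of the current rectangle. At the end, $z$ moves to $f$ at cost $O(r)$.

Consider a vertical chord $c$ of $C$ on a generic line. The rectangle can begin to straddle $c$ only when $f$ passes an end of $c$. It ceases to do so whenever $z$ crosses $c$. So $z$ crosses $c$ no more often than $f$ passes its ends.

The two rules move $z$ to the right only up to the line of a right-facing edge that touches the rectangle. Thus they never lead $z$ into a histogram.

A full circuit sees every chord $c$ that has an end on the curve. This is clear if $z$ meets $c$. Otherwise the rectangle straddles $c$ while $f$ travels from one end of $c$ to the other, and so the rectangles cover $c$.

**The cost of tracing.** Call a grid chord of $P$ *long* if it contains a grid point. Call a portal *open* if it is an edge of $\Gamma$, lies on a long chord, or is met by $T$. Every other portal of a vertex of $\Gamma$ is the base of a pocket that $T$ does not enter. Removing the open portals cuts the cell boundaries into *pieces*.

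We claim that tracing $j\geq1$ distinct pieces, with the adjacent open portals, costs

$$O(jr+L). \tag{3}$$

Fix a generic vertical line $\lambda$. In each trace, the robot crosses $\lambda$ at bases of histograms only $O(1)$ times. Its other crossings are bounded by those of $f$.

To count these, take a piece and shortcut it along the base of every histogram that it bounds completely. The remaining crossings cut it into subarcs. Each subarc between two crossings turns by $\pi$ or $-\pi$. Call it a *cup* if the cell lies on its inner side. A simple closed curve turns by $\pm2\pi$, and a piece that is not closed can be closed outside its square with $O(1)$ further crossings. So the number of crossings is at most twice the number of cups plus $O(1)$.

A cup is the outer boundary of a part $Z$ of $C$ that is not a histogram. It contains the points of $Z$ farthest from $\lambda$, so different cups belong to different parts. The part $Z$ touches the border of its square only along the cup, and hence touches no open portal.

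Some edge of $Z$ faces away from $\lambda$. Its line of sight to $T$ avoids $\lambda$ and cannot end in a pocket that $T$ does not enter. So $Z$ contains a point of $T$, and $T$ can leave $Z$ only across $\lambda$. Hence the total number of cups is at most one more than the number of times $T$ meets $\lambda$.

Integrating over $\lambda$, and doing the same for horizontal lines, proves (3).

**Inspection.** The robot traces one boundary curve of $C$. Whenever it sees a further one, it walks there in a straight line, traces it recursively, and returns. The vertical chords connect all boundary curves. So all curves are traced and all of $C$ is seen.

Suppose $f$ has just traversed a portal on the right side of the square. During this traversal, $z$ stayed at one height within the range of the portal and moved only to the right. So the rectangle between the portal and its translate through $z$ lies in $C$.

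The robot walks along this translate and thereby sees all horizontal segments that extend the portal. These walks cost $O(r)$ per cell. If the portal is a whole chord, Lemma 1 now tells the robot whether a pocket lies beyond it. If so, the pocket has been seen. If not, the robot walks along the portal itself at cost $O(r)$.

If the portal lies on a long chord, the robot visits the portal and walks along the entire chord, unless it has done so before. This recognizes and reveals pockets on either side. All long chords together cost $O(mL)$, which is the amount set aside in the lemma.

Afterwards the robot knows the edges of $C$ in $\Gamma$. It has also seen *every point visible from $C$*, since a line of sight can leave $C$ only through a portal that was walked or into a pocket that was seen.

(a) The cells of $N$ have $O\bigl(\sum_{v\in N}(\deg v+1)+h+m\bigr)$ pieces. Apply (3) and Lemma 2(b).

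(b) A face boundary passes through each cell between cyclically consecutive edges. The robot traces the corresponding walls, which consist of $O(n+m)$ distinct pieces. Apply (3).

(c) First, if $\rho(C)\in N$, then every point visible from $C$ has been seen. We know this for $C\in\Gamma$. Otherwise $C$ lies in a pocket whose base borders $\rho(C)$. A point visible from $C$ lies in this pocket or is visible from its base. The pocket has been seen, and its base has been walked or belongs to $\rho(C)$.

Let $p$ be a point in the closure of the unseen set whose geodesic distance from $s$ is smallest. This distance is $O(L)$, since $T$ sees $p$. A shortest path to $p$ runs through seen points, so the robot can find it. The point $p$ lies in no cell of $N$, because it sees a neighborhood of itself in $P$. Let $F$ be the face of the map around $p$, and let $q\in F$ be an unseen point.

Follow a line of sight from $q$ to $T$, then follow $T$ to $s$, and apply $\rho$. The image of the line of sight avoids $N$ and ends at a special vertex. It starts in $F$, since the retraction moves the cell of $q$ only through cells outside $N$. Hence the image walk first enters $N$ from a special vertex, along a stub of $F$.

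Finally, the robot follows the shortest path to $p$ up to its last point in a cell of $N$. From there it traces the cell boundary to the next edge of $\Gamma$. This edge lies on $\partial F$, and the total cost is $O(L)$. ∎

### A.3 The Box and the First Guess

In a good trial, $T$ lies inside the box. By Lemma 1, every part of the original polygon beyond a side line of the box is a histogram.

In Stage 3 the robot treats the box as a single square and traces the outer boundary of the clipped polygon. As above, it looks perpendicularly through every portal on the border of the box. It also visits those corners of the box that lie in the polygon. Since $T$ sees the clipped polygon, the proof of (3) applies with one piece and with $2L$ in place of $r$. So the cost is $O(L)$.

A point beyond exactly one side line lies on a perpendicular extension of a portal, so it is seen. For a point beyond two side lines, two applications of Lemma 1 show that the rectangle between the point and the corner of the box lies in the polygon. So it is seen from that corner.

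For the first guess, suppose that some point is not visible from $s$. The shortest path to it first bends at a visible reflex vertex $v$. The point $s$ is strictly on the outer side of one edge at $v$, and $T$ must reach the line of that edge. So the smallest positive coordinate difference between $s$ and a visible vertex is a lower bound on $|T|$.

### A.4 OPEX Pseudocode

```
procedure OPEX(s, h)
    if s sees the whole polygon then stop
    m ← ⌈√(h+1)⌉;  L ← first guess
    while some point is unseen do
        choose a randomly shifted grid of spacing L/m
        within a budget of O(mL) distance and O(m) phases do
            inspect the cell of s and resolve the outer face
            while some point in the box is unseen do
                walk to the face F of a nearest unseen point
                if F is not large then
                    inspect the missing endpoints of its stubs
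                else
                    select sites of one kind            (Lemma 6)
                    Tour 1: cross at forks, or sweep strips
                    Tour 2: start long walks at the exits
                    Tours 3 and 4: close suspended walks
                return to s
            trace the outer boundary and look out of the box
        return to s;  L ← 2L
```
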